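# A direct proof of Bang's classification of distance-regular graphs with $\frac83(a_1+1)<k<4a_1+10-6c_2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bang derived this classification from structure theorems of Yamazaki, Hiraki–Koolen and Koolen–Bang. We give a proof that uses none of them. The case division is by the girth of the point–line incidence graph. The main steps are a double count of geodesics, a parity argument on odd polygons, and one Rayleigh quotient.

## 1. Introduction

Let $\Gamma$ be a distance-regular graph with $n$ vertices, valency $k$, diameter $D$ and intersection numbers $a_i,b_i,c_i$. Let $h$ be the number of $i\in\{1,\dots,D-1\}$ with $(c_i,a_i,b_i)=(c_1,a_1,b_1)$. The graph is *geometric* if its edges are partitioned by cliques of size $1-k/\theta_{\min}$, where $\theta_{\min}$ is its smallest eigenvalue.

**Theorem** (Bang [1, Theorem 1.1]). *Suppose that $\Gamma$ is not complete and*
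$$\max\{3,\tfrac83(a_1+1)\}<k<4a_1+10-6c_2.\tag{$*$}$$
*Then $\Gamma$ is one of the following.*

- (i) *A Steiner graph, that is, a geometric strongly regular graph with parameters $\big(\frac{(2\alpha-3)(\alpha-2)}3,3\alpha-9,\alpha,9\big)$, where $\alpha\ge36$ and $\alpha\equiv0,2\pmod 3$.*
- (ii) *A Latin square graph, that is, a geometric strongly regular graph with parameters $(\alpha^2,3(\alpha-1),\alpha,6)$, where $\alpha\ge24$.*
- (iii) *The generalized hexagon of order $(8,2)$.*
- (iv) *One of the two generalized hexagons of order $(2,2)$.*
- (v) *A generalized octagon of order $(4,2)$.*
- (vi) *The Johnson graph $J(\alpha,3)$, where $\alpha\ge20$.*
- (vii) *A graph with intersection array $\{3\alpha+3,2\alpha+2,\alpha+2-\beta;1,2,3\beta\}$, where $\alpha\ge6$ and $\alpha\ge\beta\ge1$.*
- (viii) *The halved Foster graph.*

*In the remaining cases $(c_i,a_i,b_i)$ is $(1,\alpha,2\alpha+2)$ for $1\le i\le h$ and $(3\beta,3\alpha-3\beta+3,0)$ for $i=D$, where $\alpha\ge\beta\ge2$.*

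- (ix) *$D=h+2\ge4$, and the triple at $i=h+1$ is $(2,2\alpha+\beta-1,\alpha-\beta+2)$.*
- (x) *$D=h+2\ge3$, and the triple at $i=h+1$ is $(1,\alpha+2\beta-2,2\alpha-2\beta+4)$.*
- (xi) *$\Gamma$ is a distance-2 graph of a distance-biregular graph with vertices of valency 3, and $\beta\in\{2,3\}$. The triples are $(1,\alpha+2,2\alpha)$ at $i=h+1$, $(4,2\alpha-1,\alpha)$ for $h+2\le i\le D-2$, and $(4,2\alpha+\beta-3,\alpha-\beta+2)$ at $i=D-1$.*

### Previous work and what is new

Bang shows that $\Gamma$ is geometric with $\theta_{\min}=-3$, and then obtains the list by quoting earlier classifications. Work of Bang, Gavrilyuk, Koolen and Makhnev, described in [2], builds on [1] and sharpens the case $c_2\ge2$. Lv and Koolen [13] treat the characterization of Johnson graphs for arbitrary $\theta_{\min}$. I know of no other proof of the whole theorem.

What is new here is the proof. It replaces the structure theorems behind [1] by short direct arguments.

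| Result quoted in [1] | Replacement |
|---|---|
| Yamazaki [15, Theorem 4.1] | One double count (Lemma 2) |
| Koolen–Bang [11, Theorem 7.1] | A consequence of that count (Lemma 3) |
| Yamazaki [15, Theorem 3.1] | Two types cannot alternate around an odd polygon (Lemma 5) |
| Hiraki–Koolen [9, Proposition 2] | One test vector (Lemma 7) |

Section 6 proves the bound $\beta\le\alpha$, which is stated in [1] without an argument. The condition $b_{D-1}\ge1$ gives only $\beta\le\alpha+1$. Without $(*)$, equality does occur, for the array $\{9,6,1;1,2,9\}$.

### Quoted results

We use the basic spectral theory of [6, §4.1]. The adjacency matrix $A$ has $D+1$ distinct eigenvalues. The distance-$i$ matrix, of valency $k_i$, equals $k_iu_i(A)$ for a polynomial $u_i$ of degree $i$. The projection onto the $\theta$-eigenspace has $(x,y)$-entry proportional to $u_{d(x,y)}(\theta)$, and $\theta$ has multiplicity $n/\sum_i k_iu_i(\theta)^2$.

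Beyond this we quote two results. Both are also used in [1], and we do not simplify them.

**Fact A** (Hiraki–Nomura–Suzuki [10]). If $k=6$ and $a_1=c_2=1$, then $\Gamma$ is as in (iv) or (viii).

**Fact B** (Feit–Higman, Higman, Haemers–Roos [6, Theorem 6.5.1]; Cohen–Tits [7]). A finite generalized $2m$-gon of order $(s,2)$ with $m\ge2$ and $s\ge3$ has $(m,s)=(2,4)$, $(3,8)$ or $(4,4)$. The hexagon of order $(8,2)$ is unique.

Fact A is used only for the single valency $k=6$. Fact B is used only once $\Gamma$ is known to be a generalized polygon.

Section 2 is a streamlined form of known arguments [1, 3, 8, 12]. Incidence graphs of the kind used here were studied by Suzuki [14]. Following distances around a cycle is the circuit chasing of [4, 5]. Using the rationality of multiplicities, as in Section 6, goes back to Feit–Higman, Bannai–Ito and Damerell.

## 2. Points and lines

Assume $(*)$ from now on. We call the vertices of $\Gamma$ *points*.

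**Lemma 1.** *Either $k=6$ and $a_1=c_2=1$, or the following holds. We have $k=3s$ for an integer $s\ge3$, $\theta_{\min}=-3$, and the edges are partitioned by cliques of size $s+1$, called lines. Every point $x$ and line $L$ satisfy*
$$\sum_{y\in L}u_{d(x,y)}(-3)=0.\tag{1}$$

*Proof.* Put $r=a_1+1$ and $\mu=c_2-1$. Then $8r/3<k<4r-6\mu$, so $r<3k/8$ and $\mu<k/12$. Since $k>3$, we have $r\ge2$ and hence $k\ge6$. If $k=6$, then $r=2$ and $\mu=0$. So let $k\ge7$.

Consider the graph induced on the neighbours of a point. Its closed neighbourhoods have size $r$, and those of two nonadjacent vertices share at most $\mu$ vertices. As $4r-6\mu>k$, it has no independent set of size four. As $k>2r$, every vertex $y$ lies in an independent triple $\{y,y',y''\}$. The vertices outside the closed neighbourhoods of $y'$ and $y''$ therefore form a clique containing $y$, of size at least $k-2r>k/4$.

Two distinct maximal cliques that meet have union of size at most $r$ and intersection of size at most $\mu$. Since $r+\mu<k/2$, the maximal cliques of size greater than $k/4$ partition the $k$ neighbours. There are exactly three of them, because $k>2r$.

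Define the lines to be the maximal cliques of $\Gamma$ with more than $1+k/4$ points. Each edge lies in one line and each point in three, so the point–line incidence matrix $B$ satisfies $BB^{\mathsf T}=A+3I$. Every line has at least three points and some line has more, so there are fewer lines than points. Hence $\theta_{\min}=-3$, with eigenspace $\ker B^{\mathsf T}$, which gives (1). Taking $x\in L$ in (1) gives $|L|=1+k/3$. ∎

By Fact A we may assume the second alternative.

Suppose that $d(x,L)=i<D$ and that $\psi$ points of $L$ are nearest to $x$. Then (1) reads $\psi u_i+(s+1-\psi)u_{i+1}=0$ at $\theta=-3$. By induction on $i$, no $u_i(-3)$ vanishes, and $\psi=\psi_i$ depends only on $i$, with $1\le\psi_i\le s$. Equation (1) also excludes $d(x,L)=D$.

If $d(x,y)=i$, let $\tau_i$ count the lines through $y$ at distance $i-1$ from $x$. Then
$$c_i=\tau_i\psi_{i-1}\quad(i\ge1),\qquad b_i=(3-\tau_i)(s+1-\psi_i)\quad(i<D).\tag{2}$$
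So $\tau_i$ depends only on $i$, and **$\tau_i=3$ if and only if $i=D$**.

Let $\Delta$ be the point–line incidence graph, with distance $\partial$. Write $\gamma(u,v)$ for the number of neighbours of $v$ in $\Delta$ that are closer to $u$. When $u$ is a point, its values at distances $1,2,3,4,\dots$ are
$$\psi_0=1,\quad\tau_1=1,\quad\psi_1,\quad\tau_2,\quad\dots,\quad\psi_{D-1},\quad\tau_D=3.\tag{3}$$
The triangle inequality gives
$$\gamma(u,v)\le\gamma(u',v)\quad\text{if $u'$ is a neighbour of $u$ farther from $v$.}\tag{4}$$
In particular, both $(\psi_i)$ and $(\tau_i)$ are nondecreasing.

Let $g\ge3$ be the position of the first term of (3) that exceeds 1. Every cycle of $\Delta$ contains a point, so $\Delta$ has girth $2g$. Thus two distinct non-backtracking walks with the same ends have total length at least $2g$, and they form a cycle if equality holds.

Put $m=\lfloor g/2\rfloor$. When $m\ge2$, equations (2) give $h=m-1$, and we set
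$$\alpha=a_1=s-1,\qquad\beta=\psi_{D-1}.$$

## 3. The case $g=2m+1$

Here $\tau_m=1$ and $\psi_m\ge2$.

**Lemma 2.**

(a) *If $d(x,L)=i$ with $m\le i\le D-1$, then $\gamma(L,x)=\psi_i$. In particular, $\psi_i\in\{2,3\}$.*

(b) *If $m\le i\le D-2$, then $\psi_i=\tau_{i+1}=2$, and $\gamma(L,M)=2$ for all lines $L,M$ with $\partial(L,M)=2i+2$.*

*Proof.* Let $\nu_j$ be the product of the first $j$ terms of (3). This is the number of geodesics from a point to any vertex of $\Delta$ at distance $j$. Geodesics of length $2m$ are determined by their ends. Hence for $i=m$ we get $\gamma(L,x)=\nu_{2m+1}=\psi_m$.

Assume (a) for some $i\le D-2$. The line $L$ has a point at distance $i+1$ from $x$, so (4) gives $2\le\psi_i=\gamma(L,x)\le\tau_{i+1}\le2$.

Now take a geodesic of length $2i+1$, from a point $x$ to a line $M$. We extend it to a geodesic of length $2i+3$ in two ways.

- Add two edges at $M$. There are $(s+1-\psi_i)(3-\tau_{i+1})=s-1$ choices.
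- Add one edge at each end. By (a), there is a unique line $L$ through $x$ farther from $M$. So there are $s+1-\gamma(L,M)$ choices, which is at most $s-1$ by (4).

Each procedure produces every geodesic of length $2i+3$ exactly once. Hence $\gamma(L,M)=2$ always, proving (b).

Finally, let $d(z,L)=i+1$. Counting the geodesics between $z$ and $L$ gives
$$\gamma(L,z)\cdot2\nu_{2i+1}=\nu_{2i+3}=\psi_{i+1}\cdot2\nu_{2i+1}.$$
This is (a) for $i+1$. ∎

Suppose $m\ge2$. If $D=m+1$, then (2) gives the parameters in (x). If $D\ge m+2$, then (2) and Lemma 2 give those in (xi). In the latter case $\gamma(L,v)$ depends only on $\partial(L,v)$: it is 1 up to distance $2m$, is given by Lemma 2 up to distance $2D-1$, and is $s+1$ at distance $2D$. So $\Delta$ is distance-biregular. The bound $\beta\le\alpha$ is left to Section 6.

Suppose $m=1$ and $D=2$. By (2), $a_1=s-3+2\psi_1$ and $c_2=3\psi_1$. With $\alpha=a_1$, the value $\psi_1=2$ gives the parameters in (ii), and $\psi_1=3$ gives those in (i). The bounds on $\alpha$ follow from $(*)$, and the congruence from the integrality of $n$.

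The remaining possibility gives (vi), where again $(*)$ bounds $\alpha$.

**Lemma 3.** *If $g=3$ and $D\ge3$, then $\Gamma\cong J(s+3,3)$.*

*Proof.* Fix a line $L$. Each $p\in L$ lies on a pair of further lines. By Lemma 2(a), intersection matches the pair at $p$ with the pair at any other $p'\in L$. Call a triple of points of $L$ *twisted* if its three matchings form a hexagon rather than two triangles.

Take disjoint lines $M\ni p$ and $M'\ni p'$. By Lemma 2(b), exactly $2\nu_3=4$ lines meet both. Three of these are $L$ and the third lines through $p$ and $p'$. Each twisted triple $\{p,p',p''\}$ supplies another one, through $p''$. So two points lie in at most one twisted triple. But any four points contain an even number of twisted triples, since each matching occurs in two of the four triples. As $|L|\ge4$, no triple is twisted.

Thus, in the intersection graph of the lines, the neighbours of $L$ form two cliques of size $s+1$ joined by a perfect matching. Call the cliques of size $s+2$ in this graph *stars*. Each line lies in two stars, and two meeting lines lie in exactly one common star. So the lines are the edges of a connected $(s+2)$-regular graph on the stars.

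In that graph the three lines through a point form a triangle, and any two adjacent edges lie in such a triangle. The graph is therefore $K_{s+3}$, and the points are its triangles. Two points are adjacent exactly when their triangles share an edge. ∎

## 4. The case $g=2m$

Here $m\ge2$, $\psi_{m-1}=1$ and $\tau_m\ge2$.

If $\tau_m=3$, then $D=m$ and $\Delta$ has diameter $2m$ and girth $4m$. So we have a generalized $2m$-gon of order $(s,2)$. The quadrangle in Fact B violates $(*)$, leaving (iii) and (v).

Assume now that $\tau_m=2$. Call two lines *parallel* if they are antipodal in a $4m$-cycle of $\Delta$.

**Lemma 4.** *If $\psi_m=1$ and $X,Y$ are parallel, then every point of either line is at distance $m-1$ from exactly one point of the other.*

*Proof.* The cycle contains points $x,x'\in X$ and $y,y'\in Y$ with $d(x,y)=d(x',y')=m-1$. Since $\psi_{m-1}=1$, any third point of $Y$ is at distance $m$ from both $x$ and $x'$. Since $\psi_m=1$, it is at distance $m-1$ from $X$. Its nearest point is unique because $\psi_{m-1}=1$. ∎

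**Lemma 5.** $D=m+1$.

*Proof.* Otherwise $\tau_{m+1}=2$. By a *polygon* we mean a closed walk $(p_i)$ in $\Gamma$ whose consecutive lines $L_i=p_ip_{i+1}$ are distinct. Any $m$ consecutive steps of a polygon form a geodesic.

Let $T(x,y)$ be the set of lines through $x$ that begin a geodesic to $y$. If $y,z$ are adjacent, $d(x,y)=m$ and $d(x,z)=m+1$, then
$$T(x,y)=T(x,z),\tag{5}$$
because the first set is contained in the second and both have size 2.

*Step 1: there is no polygon with $2m+1$ sides.* In such a polygon, call $i$ *near* if $d(p_i,L_{i+m})=m-1$, and *far* if this distance is $m$.

If $0$ is far, choose $z\in L_m$ at distance $m+1$ from $p_0$. Then
$$L_0\in T(p_0,p_m)=T(p_0,z)=T(p_0,p_{m+1}),$$
so $m+1$ is near.

Suppose that $0$ and $m+1$ are both near. There are exactly two geodesics from $p_0$ to $p_{m+1}$. One follows the polygon backwards, so the other must begin with $L_0$ and end with $L_m$. Then $L_0$ and $L_m$ are joined in $\Delta$ by paths of lengths $2m-2$ and $2m$, contradicting the girth.

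So adding $m+1$ to an index always changes its type. Doing this $2m+1$ times gives a contradiction.

It follows that $\psi_m=1$. Otherwise, take a point at distance $m$ from a line and join it to two nearest points of that line by geodesics with different first lines. This gives a polygon with $2m+1$ sides.

Consequently $c_m=c_{m+1}=2$. Hence (5) also holds for the set $C(x,y)$ of neighbours of $x$ in $\Gamma$ that are closer to $y$.

*Step 2: polygons with $2m+3$ sides.* Now call $i$ *near* if $d(p_i,L_{i+m+1})=m-2$. Call it *far* if this distance is $m$ and
$$d(p_i,p_{i+m+1})=d(p_i,p_{i+m+2})=m+1.$$

A polygon with a far index exists. Take a line at distance $m$ from $p_0$, and two of its points at distance $m+1$ from $p_0$. Each has a neighbour off the line at distance $m$ from $p_0$. Join $p_0$ to these neighbours by geodesics with different first lines.

*If $0$ is far, then $m+3$ is near.* Let $w$ be the point of $L_{m+1}$ nearest to $p_0$. Then
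$$p_1\in C(p_0,p_{m+1})=C(p_0,w)=C(p_0,p_{m+2})=C(p_0,p_{m+3}),$$
so $d(p_1,p_{m+3})=m-1$. A geodesic from $p_1$ to $p_{m+3}$ and the arc $p_1,p_2,\dots,p_{m+3}$ form a closed walk of length $2m+1$. By Step 1, the geodesic begins with $L_1$ or ends with $L_{m+2}$. The latter would give $d(p_0,p_{m+2})\le m$. So $d(p_{m+3},L_1)=m-2$.

*If $0$ is near, then $m+3$ is far.* In $\Delta$, the geodesic from $p_0$ to $L_{m+1}$ has length $2m-3$, so it forms a $4m$-cycle with each half of the polygon.

In one of these cycles $p_{m+3}$ is antipodal to $p_0$. The two lines at $p_0$ on this cycle make up $T(p_0,p_{m+3})$, and neither is $L_0$. As $\psi_m=1$, we get $d(p_{m+3},p_1)=m+1$.

The other cycle shows that $L_1$ and $L_{m+1}$ are parallel. By Lemma 4, some $w\in L_1$ is at distance $m-1$ from $p_{m+2}$. Here $w\ne p_2$, since $p_2$ is matched with $p_{m+1}$. Thus $w$ is the unique point of $L_1$ at distance $m$ from $p_{m+3}$, and $d(p_{m+3},p_2)=m+1$. So $m+3$ is far.

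Starting from a far index and adding $m+3$ a total of $2m+3$ times, we find that the same index is near, a contradiction. ∎

By (2), we now have the parameters in (vii) if $m=2$, and those in (ix) if $m\ge3$. For $m=2$, condition $(*)$ gives $\alpha\ge6$. It remains to prove $\beta\ge2$ in (ix), and $\beta\le\alpha$ in (vii) and (ix)–(xi).

## 5. The bound $\beta\ge2$ in (ix)

We first describe the eigenvalues $\lambda=\theta+3$ of $A+3I$, for $g$ of either parity. Let $J$ be the nonnegative symmetric tridiagonal matrix of order $D-1$ with
$$J_{ii}=\psi_{i-1}(3-\tau_i)+(s+1-\psi_i)\tau_i,\qquad J_{i,i+1}^2=\psi_i\tau_i(s+1-\psi_i)(3-\tau_{i+1}).$$
Let $P$ be its characteristic polynomial. Let $P^-$ be that of $J$ without its last row and column.

**Lemma 6.** *The roots of $P$ are the $D-1$ eigenvalues of $A+3I$ other than $0$ and $3s+3$. At each root,*
$$R=\lambda(3s+3-\lambda)P'(\lambda)P^-(\lambda)$$
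*is a nonzero rational number.*

*Proof.* Put $\ell_i=\psi_iu_i+(s+1-\psi_i)u_{i+1}$. By (2), the three-term recurrence for the $u_i$ reads $\lambda u_i=\tau_i\ell_{i-1}+(3-\tau_i)\ell_i$, with $\tau_0=0$. For $1\le i<D$ put
$$\delta_i=\ell_{i-1}-\ell_i=\psi_{i-1}(u_{i-1}-u_i)+(s+1-\psi_i)(u_i-u_{i+1}).$$
Then $\lambda(u_i-u_{i+1})=\tau_i\delta_i+(3-\tau_{i+1})\delta_{i+1}$, so
$$\lambda\delta_i=\psi_{i-1}\tau_{i-1}\delta_{i-1}+J_{ii}\delta_i+(s+1-\psi_i)(3-\tau_{i+1})\delta_{i+1}.$$
This is a polynomial identity for $i<D-1$, and it holds at every eigenvalue for $i=D-1$. The quadratic $\delta_1$ vanishes exactly at $\lambda=0$ and $\lambda=3s+3$. This proves the first assertion. It also shows that $\delta_{D-1}$ is a nonzero rational multiple of $\lambda(3s+3-\lambda)P^-$.

For a root $\lambda_0$, the polynomial $f=P/(\lambda-\lambda_0)$ is monic of degree $D-2$. Counting walks gives $\operatorname{tr}(\delta_{D-1}f)(A+3I)=n\psi_{D-2}c_1\cdots c_{D-2}$. Only the eigenvalue $\lambda_0$ contributes to this trace, so it also equals the multiplicity of $\lambda_0$ times $\delta_{D-1}(\lambda_0)P'(\lambda_0)$. ∎

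**Lemma 7.** *If $g=2m$, $m\ge3$ and $D=m+1$, then $\psi_m\ge2$.*

*Proof.* Suppose $\psi_m=1$, so that every point has a unique nearest point on every line. Put $q=\sqrt{2s}$. The matrix $J$ has diagonal $s+2,\dots,s+2,2s+1$ and off-diagonal $q,\dots,q,\sqrt s$. Its row sums show that
$$\frac{f^{\mathsf T}(A+3I)f}{f^{\mathsf T}f}\le\max\{s+2+2q,\ 2s+1+\sqrt s\}\tag{6}$$
for every nonzero function $f$ on the points with sum zero. We construct an $f$ that violates (6).

*A sign function.* Write $X\approx Y$ if the lines $X,Y$ are parallel or $\partial(X,Y)\in\{2m-4,2m+2\}$. A point $y$ with $d(y,X)\ge m-2$ lies on exactly one line $Y\approx X$:

- If $d(y,X)=m-2$, then $Y$ is the line leading towards $X$.
- If $d(y,X)=m-1$, choose $x'\in X$ at distance $m$ from $y$. The two geodesics from $y$ to $x'$ form a $4m$-cycle, and $Y$ begins the one avoiding $X$. It is unique by Lemma 4.
- If $d(y,X)=m$, then two lines through $y$ lead towards $X$, and neither is parallel to $X$, by Lemma 4. The third line is $Y$.

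Hence, whenever $d(x,y)\ge m-1$, the relation $\approx$ matches the three lines on $x$ with the three lines on $y$.

Fix a line $L$ and distinct points $x_1,x_2\in L$. Let $\Omega$ be the set of points at distance at least $m-1$ from both. For $y\in\Omega$, composing two matchings gives a bijection $\pi_y$ from the lines on $x_1$ to the lines on $x_2$, and $\pi_y$ fixes $L$. There are two such bijections. Put $\eta(y)=1$ for one and $\eta(y)=-1$ for the other.

*If $\partial(L,Y)\in\{2m-2,2m\}$, then $\eta$ is constant on $Y\cap\Omega$.* It suffices to find lines $X_i\ne L$ through $x_i$ such that $\pi_y(X_1)=X_2$ for all $y\in Y\cap\Omega$.

If $Y\not\approx L$, take $X_i\approx Y$. Otherwise $Y$ is parallel to $L$. Let $X_i$ lead from $x_i$ towards $Y$, and let $K$ lead from $y$ towards $L$. If $x_i$ is the point of $L$ nearest to $y$, then $\partial(X_i,K)=2m-4$. If not, then $X_i$ and $K$ are antipodal in a $4m$-cycle through $L$ and $Y$. In both cases $X_i\approx K$, as required.

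*The signs sum to zero.* For $x\in L$, let $W_j(x)$ be the set of points at distance $j$ from $L$ with nearest point $x$. Put $N=(2s)^{m-2}$. For $j=m-2,m-1,m$ these sets have sizes $N$, $2sN$, $s^2N$. The set $\Omega$ is the union of all of them except $W_{m-2}(x_1)$ and $W_{m-2}(x_2)$. The lines with $\partial(L,Y)\in\{2m-2,2m\}$ are:

1. for each $x$, $2N$ lines with one point in $W_{m-2}(x)$ and $s$ points in $W_{m-1}(x)$;
2. $2sN$ lines parallel to $L$, with one point in each $W_{m-1}(x)$;
3. for each $x$, $2sN$ lines with one point in $W_{m-1}(x)$ and $s$ points in $W_m(x)$.

A point of $W_{m-1}(x)$ lies on one line of each kind. A point of $W_{m-2}(x)$ lies on two lines of kind 1, and a point of $W_m(x)$ on two lines of kind 3.

Let $z\in W_{m-2}(x_1)$; note that $z\neq x_1$, as $m\ge3$. The two lines of kind 1 through $z$ are related by $\approx$ to the same line on $x_1$, namely the one leading towards $z$. They are related to different lines on $x_2$, because $d(z,x_2)=m-1$. So they carry opposite signs, and $\eta$ sums to zero on $W_{m-1}(x_1)$. Double counting along the lines of kinds 2, 3 and 1 now shows that $\eta$ sums to zero on every $W_j(x)\subseteq\Omega$.

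*The test vector.* Let $f$ equal $a\eta$, $b\eta$, $c\eta$ on the points of $\Omega$ at distance $m-2$, $m-1$, $m$ from $L$, respectively, and let $f=0$ elsewhere. Then $f$ has sum zero. We have $f^{\mathsf T}(A+3I)f=\sum_Y\big(\sum_{y\in Y}f(y)\big)^2$. Keeping only the lines listed above, we see that the quotient in (6) is at least
$$\frac{2(s-1)(a+sb)^2+4s^2b^2+2s(s+1)^2b^2+2s(s+1)(b+sc)^2}{(s-1)a^2+2s(s+1)b^2+s^2(s+1)c^2}.$$
For $s\ge4$, take $(a,b,c)=(0,q,2)$. The value is $2s+1+q$, which violates (6) since $s-1>q$. For $s=3$, take $(a,b,c)=(3,4,2)$. The value is $5412/546>9.9>5+2\sqrt6$, which again violates (6). ∎

## 6. The bound $\beta\le\alpha$

Suppose that $\beta=\alpha+1=s$ in one of (vii), (ix), (x), (xi). In the last two cases Lemma 2 forces $s=3$. Put $\zeta=\lambda-s-2$ and define
$$U_{-1}=0,\qquad U_0=1,\qquad U_{j+1}=\zeta U_j-2sU_{j-1}.$$

### Cases (vii) and (ix)

Here $u_i(-3)=(-1/s)^i$ for $i\le m$, and $u_{m+1}(-3)=-s\,u_m(-3)$. Hence
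$$\sum_ik_iu_i(-3)^2=\frac{s+1}{s-2}\left(1+\frac{s-6}{2s}\Big(\frac2s\Big)^{m-1}\right).$$
There are $3n/(s+1)$ lines, so $-3$ has multiplicity at least $n(s-2)/(s+1)$. Thus $s\le6$. This settles (vii), where $s\ge7$.

So let $m\ge3$. If $s=m=3$, then $n=244$ and the multiplicity of $-3$ is $549/7$, which is impossible.

In the other cases we use
$$P=(\zeta+s-1)U_{m-1}-sU_{m-2},\qquad R=(\zeta+s+2)(2s+1-\zeta)P'U_{m-1}.$$
Let $p$ be the least prime factor of $s$. Let $v$ be a $p$-adic valuation on $\overline{\mathbb Q}$, scaled so that $v(2s)=1$; then $v(s)\ge\frac12$. By induction, $v(U_j)=jv(\zeta)$ if $v(\zeta)<\frac12$, and $v(U_j)\ge j/2$ otherwise.

Since $P\equiv\zeta^{m-1}(\zeta-1)\pmod s$, exactly one root $\zeta=\xi$ has valuation zero. A root with $0<v(\zeta)<\frac12$ would satisfy $v(\zeta)=v(s)$, which is impossible. So the other $m-1$ roots have valuation at least $\frac12$. At each of them
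$$v(R)\ge v(P')+v(U_{m-1})\ge\tfrac{m-2}2+\tfrac{m-1}2=m-\tfrac32.$$

At $\xi$, the equation $P=0$ gives $v(\xi+s-1)=v(s)$ and
$$(\xi-1)(\xi+s)U_{m-2}=2s(\xi+s-1)U_{m-3}.$$
Hence $v(\xi-1)=v(2s^2)$. It follows that $v(R)=1+v(s+3)$ at $\xi$. This is 2 if $s=3$ and 1 otherwise, so it is less than $m-\frac32$.

By Lemma 6, conjugate roots have the same value of $R$. Thus $\xi$ has no other conjugate and is an integer. For $s=3,4,5,6$, the number $\xi-1$ is a nonzero multiple of $9,32,25,8$, respectively. Also $-s-2<\xi\le2\sqrt{2s}<7$, by $\lambda>0$ and the row sums of $J$. Only $s=6$, $\xi=-7$ remains, and $-7$ is not a root of $\zeta^{m-1}(\zeta-1)$ modulo 3.

### Case (x)

This case is dual to a Moore geometry (see [6, §6.8]); we exclude it directly. Here $P=U_m+2U_{m-1}$ and $P^-=U_{m-1}$. We use the Chebyshev identities
$$U_{m-1}^2-U_mU_{m-2}=6^{m-1},\qquad(\zeta^2-24)U_j'=j\zeta U_j-12(j+1)U_{j-1}.$$
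At a root of $P$ they give $2\lambda U_{m-1}^2=6^m$ and $(24-\zeta^2)P'=2\big((2m+1)\lambda+1\big)U_{m-1}$. Therefore
$$-(\lambda^2-10\lambda+1)R=6^m(12-\lambda)\big((2m+1)\lambda+1\big).\tag{7}$$
As $R$ is a nonzero rational number, every irreducible factor of $P$ has degree at most 2.

The roots $\lambda$ are simple, lie in $(0,12)$, and have sum $5m-2$ and product $3^m$. Moreover $P\equiv(\lambda+1)^{m-1}(\lambda+3)\pmod6$. So the roots of one irreducible factor $F$ have product $3^m$. Any other factor has roots with product 1, and is congruent to a power of $\lambda+1$ modulo 6. It is therefore $\lambda^2-4\lambda+1$ or $\lambda^2-10\lambda+1$, and (7) excludes the latter.

Thus $m=2$, $3$ or $4$, and $F$ is $\lambda^2-8\lambda+9$, $\lambda-27$ or $\lambda^2-14\lambda+81$, respectively. The last two have no root in $(0,12)$. For the first, $\lambda=4\pm\sqrt7$, and (7) gives the irrational value $R=342(\lambda+3)/(\lambda+4)$, a contradiction.

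### Case (xi)

Put $t=D-1-m\ge1$ and fix a line $L$. For a vertex $w$ of $\Delta$, let $S(w)$ be the set of points of $L$ nearest to $w$. By Lemma 2, $S(w)$ is a pair when $2m+1\le\partial(L,w)\le2D-2$, and so $S$ is constant along edges in this range. At the two ends of the range we have:

- If $\partial(L,M)=2m$ and $S(M)=\{p\}$, then the three farther points of $M$ carry the three pairs containing $p$. This holds because each other point of $L$ has two nearest points on $M$.
- If $d(z,L)=D-1$, then the three lines on $z$ carry the three pairs in the triple $S(z)$. This holds because $\tau_{D-1}=2$.

Define $\varphi$ on the pairs in $L$ by assigning the values $1,-1,0$ to the three partitions of $L$ into two pairs. Then $\varphi$ sums to zero over each of the two kinds of triple above.

Consider the functions equal to $\varphi(S(z))f_i$ at points $z$ with $d(z,L)=i\in\{m,\dots,D-2\}$, and zero elsewhere. They form a subspace invariant under $A+3I=BB^{\mathsf T}$. With $f_{D-1}=0$, the action is
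$$f_m\mapsto2f_m+2f_{m+1},\qquad f_i\mapsto4f_{i-1}+6f_i+2f_{i+1}\quad(i>m).$$
Its characteristic polynomial is $\chi=V_t+4V_{t-1}$, where $V_{-1}=0$, $V_0=1$ and $V_{j+1}=(\lambda-6)V_j-8V_{j-1}$. The roots of $\chi$ are simple. None is 0, since $\chi(0)=(-2)^t$, and none is 12, since the functions vanish on $L$. By Lemma 6, $\chi$ divides $P$.

The matrix $J$ has diagonal $5,\dots,5,4,6,\dots,6,4$ and squared off-diagonal $6,\dots,6,4,8,\dots,8$. In both lists the first 4 is in position $m$. With $Q_j=V_j+2V_{j-1}$, expansion along row $m$ gives
$$P=U_{m-1}\big((\lambda-4)Q_t-4Q_{t-1}\big)-6U_{m-2}Q_t.$$
Modulo $\chi$ we have $Q_t\equiv-2V_{t-1}$ and $4Q_{t-1}\equiv(\lambda+2)V_{t-1}$. Since $V_{t-1}$ is coprime to $\chi$, it follows that $\chi$ divides
$$(\lambda-2)U_{m-1}-4U_{m-2}.$$
Modulo 2 this says that $\lambda^t$ divides $\lambda(\lambda+1)^{m-1}$. Hence $t=1$ and $\chi=\lambda-2$, so $U_{m-2}$ vanishes at $\lambda=2$. But its value there is odd, a contradiction.

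Thus $\beta\le\alpha$ in all four cases, and the Theorem is proved. ∎
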